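# Sharp bounds for colouring powers of graphs with an excluded minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kierstead, Yang and Yi bounded the colouring number of the $p$-th power of a graph of bounded genus or treewidth to within a factor polynomial in $p$. We determine the exact leading constant for every even $p$ and every Euler genus. For planar graphs of maximum degree $\Delta\to\infty$, the largest colouring number of $G^p$ is $(9/5+o(1))(\Delta-1)^{p/2}$. On every fixed surface, the largest list chromatic number of $G^p$ is $(3/2+O(\Delta^{-1/5}))(\Delta-1)^{p/2}$, uniformly in even $p$. The main tool is a structure theorem: an even power of a graph with an excluded minor is the line graph of a hypergraph of bounded rank, together with a much sparser graph. We also prove a conjecture of Nevo, Pineda-Villavicencio and Wood on the degree–diameter problem.

## 1. Introduction

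Throughout, $G=(V,E)$ is a finite graph of maximum degree at most $\Delta$, where $\Delta\ge3$. In $G^p$, two distinct vertices are adjacent if their distance in $G$ is at most $p$. We write $\operatorname{col}$ for the colouring number (degeneracy plus one), $\chi_\ell$ for the list chromatic number and $\operatorname{mad}$ for the maximum average degree. Thus $\chi\le\chi_\ell\le\operatorname{col}\le\operatorname{mad}+1$.

All distances are measured in $G$, and $B_r(X)$ is the set of vertices at distance at most $r$ from $X$. A ball of radius $r$ has at most $M_r=1+\Delta\sum_{i=0}^{r-1}(\Delta-1)^i$ vertices, and
$$M_r\le \frac{\Delta}{\Delta-2}(\Delta-1)^r,\qquad M_{r-1}\le \frac{M_r}{\Delta-1}.$$
Implied constants never depend on $\Delta$, $p$ or $r$.

### Previous results

Kierstead, Yang and Yi [11] proved that
$$\operatorname{col}(G^p)=O\big(p\cdot \operatorname{wcol}_{\lceil p/2\rceil}(G)\,(\Delta-1)^{\lfloor p/2\rfloor}\big),\tag{1}$$
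where $\operatorname{wcol}_k$ is the weak $k$-colouring number. For planar graphs this gives $O(p^4(\Delta-1)^{\lfloor p/2\rfloor})$. Later estimates for weak colouring numbers, such as [10], lower the exponent of $p$ for many classes, but cannot remove the dependence on $p$.

A better bound for even powers is implicit in Bousquet et al. [6], in their proof of a theorem on fractional packings of balls. If every minor of $G$ has average degree at most $\bar d$, their argument gives
$$\operatorname{mad}(G^{2r})\le \mathrm e\,\bar d\,M_r.\tag{2}$$
The leading constant is $6\mathrm e\approx16.3$ for planar graphs, of order $\sqrt g$ for Euler genus $g$, and of order $w$ for treewidth $w$. This is the best bound I know of for general even powers.

Sharp constants are known for squares.

- Agnarsson and Halldórsson [1] proved that the square of a planar graph is $\lceil9\Delta/5\rceil$-degenerate for large $\Delta$.
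- Havet, van den Heuvel, McDiarmid and Reed [9] proved $\chi_\ell(G^2)\le(3/2+o(1))\Delta$ for $K_{3,t}$-minor-free graphs.
- A recent preprint [16] proves Wegner's conjecture, $\chi(G^2)\le\lfloor3\Delta/2\rfloor+1$ for planar $G$, when $\Delta$ is large.

For higher even $p$, Tishchenko [15] obtained the constant $3/2$ for the number of vertices of a planar graph of diameter $p$. This is the special case in which $G^p$ is complete.

### New results

In the next four statements, $r\ge1$ is arbitrary.

**Theorem 1.** *Let $\delta\ge2$. Suppose that $G$ has no $K_{3,t}$ minor and that every minor of $G$ has a vertex of degree at most $\delta$. Then*
$$\operatorname{col}(G^{2r})\le\Big(2-\frac1\delta+O_{t,\delta}\Big(\frac r\Delta\Big)\Big)(\Delta-1)^r .$$

Graphs of Euler genus at most $g$ satisfy the hypotheses with $t=2g+3$ and, by Euler's formula,
$$\delta=\delta_g:=\max\{5,\lfloor(5+\sqrt{24g+1})/2\rfloor\}.$$
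The constant $2-1/\delta_g$ is best possible for every $g$ and $r$ (Section 6). For planar graphs it is $9/5$.

**Theorem 2.** *If $G$ has no $K_{3,t}$ minor, then*
$$\chi_\ell(G^{2r})\le\Big(\frac32+O_t(\Delta^{-1/5})\Big)(\Delta-1)^r .$$

The constant $3/2$ is best possible for every $r$, already for clique numbers of powers of planar graphs. Theorem 2 extends [9] from squares to all even powers, with an error term independent of the power. Its proof uses neither [9] nor [16].

Both theorems rest on the following one.

**Theorem 3.** *Let $s,t\ge1$, and suppose that $G$ has no $K_{s+1,t}$ minor. Then each vertex $u$ can be assigned a set $I(u)$ of at most $s$ vertices, all at distance exactly $r$ from $u$, with the following property. The graph $F$ on $V$ formed by the edges $uv$ of $G^{2r}$ with $I(u)\cap I(v)=\emptyset$ satisfies $\operatorname{mad}(F)=O_{s,t}(M_{r-1})$.*

**Corollary 4.**

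*(a) If $G$ has no $K_{s+1,t}$ minor, then $\operatorname{mad}(G^{2r})\le(s+O_{s,t}(1/\Delta))(\Delta-1)^r$.*

*(b) If $G$ has treewidth at most $w$, where $w\ge1$, then $\operatorname{mad}(G^{2r})\le(2\sqrt{w+1}+O_w(1/\Delta))(\Delta-1)^r$.*

The order $\sqrt w$ in (b) is optimal. For large $\Delta$, Pineda-Villavicencio and Wood [14] construct graphs of treewidth at most $w$ and diameter $2r$ with $\Omega(\sqrt w(\Delta-1)^r)$ vertices.

We also extend (2) to odd powers and to arbitrary graphs, by a short adaptation of the method of [6]. Let $\nabla_r(G)$ be the maximum of $|E(J)|/|V(J)|$ over minors $J$ of $G$ whose branch sets have radius at most $r$.

**Theorem 5.** *For every $G$ and $p\ge1$,*
$$\operatorname{mad}(G^p)\le 4\mathrm e\,\nabla_{\lfloor p/2\rfloor}(G)\,M_{\lfloor p/2\rfloor}\le 33\,\nabla_{\lfloor p/2\rfloor}(G)\,(\Delta-1)^{\lfloor p/2\rfloor}.$$

So in every proper minor-closed class, the factor $p\cdot\operatorname{wcol}_{\lceil p/2\rceil}(G)$ in (1) can be replaced by a constant, for all $p$ and all $\Delta\ge3$.

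**Corollary 6.** *Suppose that $G$ has Euler genus at most $g$ and diameter at most $p$. Then $|V|=O(\sqrt{g+1}\,(\Delta-1)^{\lfloor p/2\rfloor})$. If $p$ is even, then $|V|\le(3/2+O_g(\Delta^{-1/5}))(\Delta-1)^{p/2}$.*

This proves the conjecture in the concluding section of Nevo, Pineda-Villavicencio and Wood [12]. They conjectured a coefficient $O(\sqrt g+1)$ for odd $p$ and an absolute constant for even $p$, once $\Delta\ge\Delta_0(g,p)$.

Two questions are not settled here. We do not determine the leading constant for odd $p$. Also, Theorem 1 is asymptotically sharp only for $r=o(\Delta)$; for larger $r$, Corollary 4(a) gives the constant $2$.

## 2. Sampling and Voronoi cells

For $R\subseteq V$ and $j\ge0$, assign each vertex of $B_j(R)$ to its nearest vertex of $R$, breaking ties by a fixed order of $R$. The vertices assigned to $u$ form the *$j$-cell* of $u$. If $z$ lies in this cell, then so does every shortest $u$–$z$ path. Hence the cells are disjoint, connected, and of radius at most $j$.

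A *$q$-sample* of a set contains each element independently with probability $q$. The sampling technique goes back to Clarkson and Shor [8], and was applied to balls in graphs in [6].

**Lemma 7.** *Let $r=\lfloor p/2\rfloor$ and $S\subseteq V$. If every ball of radius $r$ contains at most $\beta$ vertices of $S$, then $\operatorname{mad}(G^p[S])\le4\mathrm e\beta\,\nabla_r(G)$.*

*Proof.* We may assume that $\beta$ is a positive integer. For each edge $uv$ of $G^p[S]$, fix a shortest $u$–$v$ path $P$. Choose equal or consecutive vertices $x,y$ of $P$, in the order $u,x,y,v$, with $\operatorname{dist}(u,x)\le r$ and $\operatorname{dist}(y,v)\le r$.

Let $R$ be a $q$-sample of $S$, where $q=1/(2\beta)$. Say that $uv$ *survives* if $R\cap(B_r(x)\cup B_r(y))=\{u,v\}$. This has probability at least $q^2(1-q)^{2\beta-2}\ge q^2/\mathrm e$.

Suppose that $uv$ survives, and let $z$ lie on $P$ between $u$ and $x$. Any vertex of $R$ at least as close to $z$ as $u$ is lies in $B_r(x)$. So $z$ is in the $r$-cell of $u$ or of $v$. The same holds between $y$ and $v$. Therefore these two cells are adjacent.

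It follows that at most $\nabla_r(G)|R|$ edges survive. Taking expectations gives $|E(G^p[S])|\le2\mathrm e\beta\nabla_r(G)|S|$. The same argument applies to every subset of $S$. ∎

Taking $S=V$ and $\beta=M_r$ proves Theorem 5.

## 3. The structure theorem

From now on, fix $r\ge1$ and put
$$D=M_r,\qquad b=M_{r-1}.$$
Let $G$ have no $K_{s+1,t}$ minor. By Mader's theorem, there is an integer $d=d(s,t)\ge1$ such that every minor $J$ of $G$ has at most $d|V(J)|$ edges.

The next lemma is a standard counting argument; compare [13].

**Lemma 8.** *There is a positive integer $c=c(s,t)$ such that every bipartite minor $J$ of $G$, with sides $U$ and $X$, has at most $s|U|+c|X|$ edges.*

*Proof.* Let $U'$ be the set of vertices of $U$ of degree at least $s+1$. Assign as many vertices of $U'$ as possible to distinct pairs of vertices of $X$, each to a pair of its own neighbours. The pairs used form a graph $J'$ on $X$, which is a minor of $G$. So at most $d|X|$ vertices are assigned.

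The neighbourhood of an unassigned vertex of $U'$ is a clique of $J'$. Since $J'$ is $2d$-degenerate, it has at most $4^d|X|$ cliques of size $s+1$. Each has fewer than $t$ common neighbours in $J$. Hence $|U'|\le(d+t4^d)|X|$.

At most $d(|U'|+|X|)$ edges meet $U'$, and at most $s|U|$ edges do not. ∎

### Proof of Theorem 3

**Step 1: counting pairs at distance $r$.** For $U,X\subseteq V$, not necessarily disjoint, let $\pi(U,X)$ be the number of pairs $(u,x)\in U\times X$ at distance exactly $r$. Put $a=8(s+1)^2cb$. We claim that
$$\pi(U,X)\le s|U|+a|X|.\tag{3}$$
We may discard each $u\in U$ that is the first coordinate of at most $s$ pairs. So assume that $\pi:=\pi(U,X)\ge(s+1)|U|$.

Let $R$ be a $q$-sample of $U$, where $q=1/(4(s+1)b)$. Form a bipartite minor of $G$ with the $(r-1)$-cells of $R$ on one side and the vertices of $X\setminus B_{r-1}(R)$ on the other.

For each counted pair $(u,x)$, fix a neighbour $x'$ of $x$ at distance $r-1$ from $u$. With probability at least $q(1-2bq)$,
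$$R\cap(B_{r-1}(x)\cup B_{r-1}(x'))=\{u\}.$$
In that event $x'$ lies in the cell of $u$ and $x$ lies in no cell, so $(u,x)$ gives an edge of the minor. Lemma 8 now yields
$$q\Big(1-\frac1{2(s+1)}\Big)\pi\le sq|U|+c|X|\le q\Big(1-\frac1{s+1}\Big)\pi+c|X|.$$
Thus $\pi\le a|X|$, which proves (3).

**Step 2: choosing the sets $I(u)$.** By (3) and Hall's theorem, each ordered pair $(u,x)$ at distance $r$ can be charged to one of its coordinates so that every vertex is charged at most $s$ times as a first coordinate and at most $a$ times as a second coordinate.

Let $I(u)$ consist of those $x$ for which $(u,x)$ is charged to $u$. Put
$$Q(x)=\{u\in B_r(x):x\notin I(u)\}.$$
Then $|I(u)|\le s$, $B_{r-1}(x)\subseteq Q(x)$ and $|Q(x)|\le a+b$.

**Step 3: bounding $F$.** Fix $S\subseteq V$. By Theorem 5 with $p=2r-1$, at most $2\mathrm e db|S|$ pairs in $S$ are at distance less than $2r$. For every other edge $uv$ of $F[S]$, fix a shortest path and let $x$ be its midpoint. At least one of $u,v$ lies in $Q(x)$.

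At most $s(a+b)|S|$ of these edges have exactly one end in $Q(x)$. Indeed, we can choose the other end $v$, then $x\in I(v)$, then $u\in Q(x)$.

It remains to count the edges with $u,v\in Q(x)$. Let $x_u$ and $x_v$ be the neighbours of $x$ on the path, towards $u$ and $v$ respectively. Take a $q$-sample $R$ of $S$ with $q=1/(a+3b)$. Say that $uv$ survives if
$$R\cap\big(Q(x)\cup B_{r-1}(x_u)\cup B_{r-1}(x_v)\big)=\{u,v\}.$$
This has probability at least $q^2/\mathrm e$.

If $uv$ survives, then $x_u$ and $x_v$ lie in the $(r-1)$-cells of $u$ and $v$ respectively, and $x$ lies in no cell. Distinct surviving edges have distinct midpoints, since $R\cap Q(x)=\{u,v\}$. Adding each such midpoint to one of its two cells shows that the surviving edges form a minor of $G$ on the vertex set $R$. Taking expectations, there are at most $\mathrm e d(a+3b)|S|$ edges of this last kind.

In total, $|E(F[S])|=O_{s,t}(b)|S|$. ∎

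**Notation.** We call the elements of $I(u)$ the *hubs* of $u$. Let $H$ be the graph on $V$ in which two vertices are adjacent if they share a hub. Then $G^{2r}$ is the edge-disjoint union of $H$ and $F$. Each vertex is a hub of at most $D$ vertices. We fix $f=O_{s,t}(b)$ with $f\ge\max\{b,\operatorname{mad}(F)\}$.

### Proof of Corollary 4

The graph $H$ has maximum degree at most $sD$. Hence
$$\operatorname{mad}(G^{2r})\le sD+f,\tag{4}$$
which gives (a).

For (b), take $s=w$ and $t=w+1$. Fix $S\subseteq V$ and put $N=\sqrt{w+1}\,D$. There is a set $W$ of at most $(w+1)|S|/N$ vertices such that each component of $G-W$ contains at most $N$ vertices of $S$. To find it, root a tree-decomposition. Repeatedly take a lowest node whose subtree contains more than $N$ remaining vertices of $S$, put its bag into $W$, and discard the vertices in that subtree.

At most $wDb|W|$ edges of $H[S]$ have an end in $B_{r-1}(W)$. At most $N|S|/2$ have both ends in one component of $G-W$.

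For any other edge $uv$, the walk of length $2r$ from $u$ to $v$ through a common hub meets $W$, and it can do so only at the hub. There are at most $|W|D^2/2$ such edges.

Thus $|E(H[S])|\le(\sqrt{w+1}\,D+O_w(b))|S|$. Adding the edges of $F$ gives (b). ∎

## 4. The colouring number: proof of Theorem 1

Apply Theorem 3 with $s=2$, and set
$$\lambda=2-\frac1\delta\ge\frac32,\qquad h=2r(\delta+1),\qquad n=(\delta+2)h,\qquad K=256\,\delta fn.$$
Since $K=O_{t,\delta}(rb)$, it suffices to show that every nonempty induced subgraph of $G^{2r}$ has a vertex of degree less than $\lambda D+K$.

Suppose instead that $S\ne\emptyset$ and
$$d_H(u)+d_F(u)\ge\lambda D+K\quad\text{for all }u\in S,\tag{5}$$
where $d_H$ and $d_F$ denote degrees in $H[S]$ and $F[S]$. By (4), $D/\delta\ge K-f\ge K/2$. Hence
$$D\ge K\ge2f.$$

Put
$$S_x=\{u\in S:x\in I(u)\},\qquad X=\{x\in V:|S_x|\ge D/4\}.$$
A vertex $u\in S$ with no hub in $X$ has $d_H(u)\le D/2$. So by (5),
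$$d_F(u)\ge D\ge 2f\quad\text{if $u\in S$ has no hub in $X$.}\tag{6}$$
Since $\operatorname{mad}(F)\le f$, it follows that $X\neq\emptyset$.

The difficulty is that $F$, although sparse, could be concentrated on the few vertices of small $H$-degree. We try to build a minor of minimum degree $\delta+1$ on $X$. The attempt must fail, and the failure yields a region where such concentration is impossible.

**Step 1: small branch sets.** We construct disjoint connected sets $C_x\ni x$ for $x\in X$, starting from $C_x=\{x\}$. Two sets *touch* if an edge joins them. Repeat the following operation for as long as possible.

> Choose distinct $x,y\in X$ such that $C_x$ touches at most $\delta$ other sets and does not touch $C_y$, together with an $x$–$y$ path of length at most $2r$ whose interior avoids all the sets. Add that interior to $C_x$.

Each set is enlarged at most $\delta+1$ times, so $|C_x|\le h$ at the end. Let $N=\bigcup_{x\in X}C_x$. Let $X_0$ be the set of $x\in X$ for which $C_x$ touches at most $\delta$ other sets.

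**Step 2: a separator.** For each $x\in X_0$, add to $G$ a set of $n$ new copies of $x$, each adjacent to all neighbours of $x$ in $G$. Let $T$ be the set of new vertices.

Suppose that there are $|T|$ disjoint $T$–$N$ paths, each meeting $N$ only at its last vertex. The $n$ paths from the copies of $x$ end in at least $n/h=\delta+2$ different sets $C_y$. For each $x\in X_0$, add the interiors of these paths to $C_x$. The sets remain disjoint and connected in $G$, and each now touches at least $\delta+1$ others. This contradicts the hypothesis on minors of $G$.

By Menger's theorem, some set $W^*$ with $|W^*|<n|X_0|$ therefore meets every $T$–$N$ path. Let $W=W^*\cap V$, and let $X'$ be the set of $x\in X_0$ that have a copy outside $W^*$. Since $|W|+n|X_0\setminus X'|\le|W^*|$, we have
$$|W|<n|X'|.\tag{7}$$

We now return to $G$. Let $A$ be the union of the components of $G-W$ that contain a neighbour of a vertex of $X'$. By the choice of $W^*$, the set $A$ is disjoint from $N$, and hence from $X$. Define
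$$Z=(S\cap A)\setminus B_{r-1}(W),\qquad \Sigma=\sum_{u\in Z}d_F(u).$$

**Step 3: an upper bound on $\Sigma$.** Let
$$Z_0=(S\cap A)\setminus B_r(W),\qquad Y=Z_0\cup(S\cap B_r(W)).$$
Then $Z_0\subseteq Z\subseteq S\cap A\subseteq Y$.

Suppose that $u\in Z$ and $v\in S\setminus A$ are at distance at most $2r$. A shortest path between them meets $W$, at distance at least $r$ from $u$. So $v\in B_r(W)$. Thus all neighbours in $F[S]$ of vertices of $Z$ lie in $Y$, and
$$\Sigma\le f|Y|\le f|Z_0|+fD|W|.$$
For $u\in Z_0$ we have $B_r(u)\subseteq A$, so $u$ has no hub in $X$. By (6), $f|Z_0|\le\Sigma/2$. With (7), this gives
$$\Sigma\le2fD|W|<2fnD|X'|.\tag{8}$$

**Step 4: a lower bound on $\Sigma$.** For $x\in X'$, put $S'_x=S_x\setminus B_{r-1}(W)$.

Let $u\in S'_x$. The ball $B_{r-1}(u)$ is connected, avoids $W$, and contains a neighbour of $x$. It therefore lies in $A$. In particular, $S'_x\subseteq Z$.

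If $u$ has a second hub $y\in X$, then there is an $x$–$y$ path of length at most $2r$ with interior in $B_{r-1}(u)$. This interior avoids $N$. Since Step 1 has terminated and $x\in X_0$, the set $C_y$ touches $C_x$. Hence at most $\delta$ vertices of $X$ occur as second hubs of vertices of $S'_x$.

Every vertex has at most two hubs, so
$$\sum_{x\in X'}|S_x\setminus S'_x|\le2b|W|<2bn|X'|.$$
Thus at least half of the vertices $x\in X'$ satisfy $|S_x\setminus S'_x|\le4bn\le K/16$. We claim that each such $x$ satisfies
$$\sum_{u\in S'_x}d_F(u)\ge\frac{KD}{32\delta}.\tag{9}$$

*Case 1: at least $K/16$ vertices of $S'_x$ have no second hub in $X$.* Each of them has $d_H(u)\le5D/4$, so $d_F(u)\ge D/4$ by (5). Together they contribute at least $KD/64\ge KD/(32\delta)$.

*Case 2: fewer than $K/16$ do.* Put $\sigma=|S_x|$, so that $D/4\le\sigma\le D$. For some $y\in X\setminus\{x\}$,
$$\mu:=|S'_x\cap S_y|\ge\frac{\sigma-K/8}{\delta}\ge\frac D{8\delta}.$$
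Each $u\in S'_x\cap S_y$ has
$$d_H(u)\le|S_x\cup S_y|\le\sigma+D-\mu\le D+\Big(1-\frac1\delta\Big)\sigma+\frac K{8\delta}\le\lambda D+\frac K2 .$$
So $d_F(u)\ge K/2$ by (5), and these vertices contribute at least $KD/(16\delta)$. This proves (9).

Each vertex lies in at most two of the sets $S'_x$. Summing (9) therefore gives
$$\Sigma\ge\frac12\cdot\frac{|X'|}2\cdot\frac{KD}{32\delta}=2fnD|X'|,$$
which contradicts (8). ∎

## 5. List colouring: proof of Theorem 2

We use Chernoff's bounds, the symmetric Lovász Local Lemma, and two published results.

**(A)** (Borodin, Kostochka and Woodall [5].) A loopless multigraph of maximum degree at most $k$ can be properly edge-coloured from any lists of size at least $\lfloor3k/2\rfloor$.

**(B)** (Bonamy et al. [4]: $K_{3,t}$-minor-free graphs have Assouad–Nagata dimension at most 2.) There is a constant $c_t$ such that, for every $\rho>0$, the vertices of a $K_{3,t}$-minor-free graph can be covered by three families of sets with the following properties. Any two vertices of one set are at distance at most $c_t\rho$. Distinct sets of the same family are at distance greater than $\rho$.

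We split the vertices and colours into many groups, so that no group contains an edge of $F$, and apply (A) to each group. A few leftover vertices receive reserved colours. Reserving colours is a standard device, used for example by Molloy and Reed. The random radii below are the usual tool for padded partitions, as in [7].

Apply Theorem 3 with $s=2$. By Theorem 5, we may assume that $\Delta$ is large in terms of $t$. Set
$$\varepsilon=\Delta^{-1/5},\quad m=\lfloor\varepsilon^3D/20\rfloor,\quad k=D/m,\quad k'=\lceil(1+\varepsilon)k\rceil,\quad j=\lceil\varepsilon m\rceil,\quad\theta=\exp(-\varepsilon^3D/4).$$
Since $f=O(\varepsilon^5D)$, we have
$$f\le\varepsilon m,\qquad k'\le(1+2\varepsilon)k,\qquad kj\ge\varepsilon D,\qquad 2^m\exp(-\varepsilon^3D/3)\le\theta.$$
Also $\varepsilon^4D\ge D^{1/5}$. So for each fixed $C$,
$$\theta D^{C/\varepsilon}\to0\quad\text{as }\Delta\to\infty,\text{ uniformly in }r.\tag{10}$$
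Note that a ball of radius $ir$ has at most $D^i$ vertices.

Define weights $w_0=200d\varepsilon D$ and $w_1=\dots=w_m=\frac32(1+6\varepsilon)k$. Their sum is $w=(3/2+O_t(\varepsilon))D$. Give each vertex $u$ a list $L(u)$ of at least $w$ colours. We show that $G^{2r}$ can be coloured from these lists.

### Step 1: splitting the lists

*Claim. There are subsets $L_0(u),\dots,L_m(u)$ of $L(u)$, for $u\in V$, such that:*

1. *$L_i(u)\cap L_{i'}(v)=\emptyset$ whenever $i\ne i'$ and $\operatorname{dist}(u,v)\le2r$;*
2. *$|L_0(u)|\ge w_0/2$ for every $u$;*
3. *for every $u$, fewer than $\varepsilon m$ labels $i\in[m]$ are **short for $u$**, meaning that $|L_i(u)|<3k'/2$.*

Take the cover $\mathcal A$ from (B) with $\rho=36r/\varepsilon$, and order its sets. For each colour $\gamma$ and each $A\in\mathcal A$, choose independently:

- a radius $R(\gamma,A)$, uniform in $[0,\rho/3]$;
- a label $\psi(\gamma,A)\in\{0,\dots,m\}$, equal to $i$ with probability $w_i/w$.

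Let $A_\gamma(u)$ be the first set $A$ with $\operatorname{dist}(u,A)\le R(\gamma,A)$. Call $\gamma$ *safe at $u$* if $|\operatorname{dist}(u,A)-R(\gamma,A)|>2r$ for all $A\in\mathcal A$. Define
$$L_i(u)=\{\gamma\in L(u):\gamma\text{ is safe at }u\text{ and }\psi(\gamma,A_\gamma(u))=i\}.$$
If $\gamma$ is safe at $u$ and $\operatorname{dist}(u,v)\le2r$, then $A_\gamma(v)=A_\gamma(u)$. So property 1 always holds.

Only sets within distance $\rho/2$ of $u$ affect its sublists, and there are at most three such sets. A colour is therefore unsafe at $u$ with probability at most $3\cdot4r/(\rho/3)=\varepsilon$. Different colours behave independently. Thus, for any set $J$ of labels, $\sum_{i\in J}|L_i(u)|$ is binomial with mean at least $(1-\varepsilon)\sum_{i\in J}w_i$.

In particular, property 2 fails at $u$ with probability at most $\exp(-\varepsilon D)\le\theta$.

Now let $J\subseteq[m]$ have size $j$. The corresponding mean $\nu$ is at least $\frac32(1-\varepsilon)(1+6\varepsilon)kj$. If all labels in $J$ are short for $u$, then
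$$\sum_{i\in J}|L_i(u)|<\tfrac32(1+2\varepsilon)kj\le(1-\varepsilon)\nu.$$
This has probability at most $\exp(-\varepsilon^2\nu/2)\le\exp(-\varepsilon^3D/2)$. Summing over $J$, property 3 fails at $u$ with probability at most $\theta$.

The failure events at $u$ and $v$ share a random variable only if $\operatorname{dist}(u,v)\le(c_t+1)\rho$. For each $u$, this holds for at most $D^{O_t(1/\varepsilon)}$ vertices $v$. By (10) and the Local Lemma, the claim follows. Fix such sublists.

### Step 2: splitting the vertices

Order $V$ so that each vertex has at most $f$ earlier neighbours in $F$. In this order, give each vertex an independent uniform label $\varphi(u)\in[m]$.

A label $i$ becomes *full at $x$* once $k'$ vertices with hub $x$ have received it. Call $u$ *bad* if its label $\varphi(u)$ satisfies at least one of the following:

- it is short for $u$;
- it is the label of an earlier $F$-neighbour of $u$;
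- it was already full at a hub of $u$ before $u$ was labelled.

Call the other vertices *good*.

*Claim. There is a labelling in which every ball of radius $r$ contains at most $8\varepsilon D$ bad vertices.*

Call $x$ *overloaded* if at least $\varepsilon m$ labels are full at $x$ at the end. In that case, some set of $j$ labels is received by at least $(1+\varepsilon)kj$ vertices with hub $x$. For a fixed set of $j$ labels, this count is binomial with mean at most $kj$. So $x$ is overloaded with probability at most $2^m\exp(-\varepsilon^2kj/3)\le\theta$.

Let $\xi_u$ be the indicator of the event that $u$ is bad and that, just before $u$ is labelled, each hub of $u$ has fewer than $\varepsilon m$ full labels. Conditioned on any choice of the earlier labels,
$$\Pr(\xi_u=1)\le\varepsilon+f/m+2\varepsilon\le4\varepsilon.$$
For each $z$, the sum $\sum_{u\in B_r(z)}\xi_u$ is therefore stochastically dominated by $\operatorname{Bin}(D,4\varepsilon)$. It exceeds $8\varepsilon D$ with probability at most $\exp(-4\varepsilon D/3)\le\theta$.

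The vertices of $B_r(z)$ have at most $2D$ hubs in total. If none of these is overloaded, the sum counts all bad vertices in $B_r(z)$. So the claim fails at $z$ with probability at most $(2D+1)\theta$.

This failure event is determined by the labels in $B_{3r}(z)$, so it shares variables with at most $D^6$ others. By (10) and the Local Lemma, the claim follows. Fix such a labelling.

### Step 3: colouring

For $i\in[m]$, let $V_i$ be the set of good vertices with label $i$. It spans no edge of $F$, and each vertex is a hub of at most $k'$ members of $V_i$.

Regard each $u\in V_i$ as an edge joining its two hubs, adding new private endpoints if $|I(u)|<2$. Then $G^{2r}[V_i]=H[V_i]$ is the line graph of a loopless multigraph of maximum degree at most $k'$. Every $u\in V_i$ has $|L_i(u)|\ge3k'/2$. By (A), we can colour $G^{2r}[V_i]$ from the lists $L_i$.

Let $V_0$ be the set of bad vertices. By Lemma 7,
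$$\operatorname{col}(G^{2r}[V_0])\le32\mathrm e\,d\varepsilon D+1\le w_0/2.$$
So we can colour $G^{2r}[V_0]$ greedily from the lists $L_0$.

By property 1, these colourings together form a proper colouring of $G^{2r}$. ∎

## 6. Sharpness and the degree–diameter problem

**Theorems 1 and 2.** Let $J$ be a $\delta$-regular graph and let $\Delta\ge\delta$. Replace each edge of $J$ by $\lfloor\Delta/\delta\rfloor$ internally disjoint paths of length two, as in the classical examples for squares. At each middle vertex, root a new tree of depth $r-1$, with every vertex at depth less than $r-1$ having total degree $\Delta$. Each tree has exactly $(\Delta-1)^{r-1}$ vertices.

The resulting graph $G$ has maximum degree at most $\Delta$ and embeds in every surface in which $J$ embeds. Tree vertices that belong to equal or adjacent edges of $J$ are at distance at most $2r$. Hence
$$\operatorname{col}(G^{2r})\ge(2\delta-1)\lfloor\Delta/\delta\rfloor(\Delta-1)^{r-1}=\Big(2-\frac1\delta+O_\delta\Big(\frac1\Delta\Big)\Big)(\Delta-1)^r.$$
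For $g=0$, take $J$ to be the icosahedron. For $g\ge1$, take $J=K_{\delta_g+1}$, which has Euler genus at most $g$ by the Ringel–Youngs theorem. This matches Theorem 1.

When $J$ is a triangle, $G$ is planar and the tree vertices form a clique of $G^{2r}$ of size
$$3\lfloor\Delta/2\rfloor(\Delta-1)^{r-1}\ge\tfrac32(\Delta-1)^r.$$
This matches Theorem 2.

**Proof of Corollary 6.** Since $G^p$ is complete, $|V|=\chi_\ell(G^p)=\operatorname{mad}(G^p)+1$. An $n$-vertex minor of $G$ has at most
$$\min\{3n+3g,\;n^2/2\}\le\big(3+\sqrt{3g/2}\big)n$$
edges. Theorem 5 now gives the first assertion, and Theorem 2 with $t=2g+3$ gives the second. ∎

**The factor $p$ in (1).** For arbitrary graphs, this factor cannot simply be deleted, which is why Theorem 5 uses a different parameter.

Let $p=2r$, let $\Delta$ be large in terms of $r$, and let $G$ be $\Delta$-regular of girth greater than $4r$. Then $\operatorname{col}(G^{2r})\ge(\Delta-1)^{2r}$.

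Order $V$ by independent uniform labels in $[0,1]$. For a vertex $v$, count the vertices $z$ at distance $r$ from $v$ that come first among the $r$ vertices other than $v$ on the shortest $v$–$z$ path. This count is a sum of $\Delta$ independent variables, each lying in $[0,(\Delta-1)^{r-1}]$ and having mean $(\Delta-1)^{r-1}/r$. By Hoeffding's inequality, it exceeds twice its mean with probability at most $\exp(-2\Delta/r^2)$. Each such event shares variables with at most $M_{2r}$ others. The Local Lemma gives
$$\operatorname{wcol}_r(G)\le M_{r-1}+2\Delta(\Delta-1)^{r-1}/r=O((\Delta-1)^r/r).$$
So (1) is tight for these graphs up to an absolute constant.

**Further credit.** For planar graphs and $r=1$, the choice of hubs in Theorem 3 is analogous to the decomposition of a planar graph into two forests and a graph of bounded degree [3]. The probabilistic tools used above can be found in [2].
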